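# Transcendental Entropy for Symplectomorphisms of Weinstein Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov–Haiden–Katzarkov–Kontsevich asked whether the algebraicity of categorical entropy, familiar from mapping classes of surfaces, is a general phenomenon. Using the mirror correspondence between non-toric blowups and Weinstein handle attachments, we show that it fails for symplectomorphisms of Weinstein manifolds in every dimension $2n\geq 6$. From dimension 8 on, a product of Dehn twists can have transcendental Floer-theoretic growth rate. Algebraicity also fails for an autoequivalence of a smooth projective fourfold.

## 1. Introduction

Let $\phi$ be a mapping class of a surface and $S$ a simple closed curve. By Thurston's theory, the exponential growth rate of the intersection numbers of $S$ with $\phi^k(S)$ is an algebraic integer. In higher dimensions, curves become Lagrangians and intersection numbers become ranks of Floer cohomology. Dimitrov, Haiden, Katzarkov and Kontsevich [DHKK] formalized such growth rates as the *entropy* $h_t(\Phi)$ of an endofunctor of a triangulated category. They observed that $e^{h_0(\Phi)}$ was algebraic in their examples, and asked whether this is a general phenomenon [DHKK, Section 4.1]. Later computations, for Calabi–Yau manifolds [Fan], compositions of two spherical twists [BK], and Penner-type maps of plumbings [BCJKL], also gave algebraic numbers. To our knowledge, no transcendental example has been given.

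Toric mirror symmetry is an unpromising place to look for one, since the cohomology of toric line bundles is governed by rational polyhedra. Gammage and Le [GL], building on [STW], explained how to leave the toric setting. A non-toric blowup, followed by deletion of the old boundary, is mirror to the attachment of a handle $F\times T^*D^2$, and the two operations change the respective categories by the same pushout.

We use this idea twice. First, five non-toric blowups produce a surface whose nef cone has an irrational ray. Its mirror has five handles, and by work of Hacking and Keating the relevant line bundles act on it by symplectomorphisms. Second, we attach handles $F\times T^*D^{k+1}$ to close up a Liouville sector. The pushout then computes the Floer cohomology of the Lagrangian spheres created in the process.

### 1.1. The construction and plan of the paper

In Section 2 we construct a line bundle on a $\mathbb P^1$-bundle over our surface, and extract from its cohomology a transcendental number $\lambda>1$. Section 3 collects the symplectic results we cite. In Section 4 we construct the mirror and prove the following.

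**Theorem.** *There are a transcendental number $\lambda>1$ and a constant $C>0$ with these properties.*

1. *For every $n\geq3$ there are a Weinstein manifold $X$ of dimension $2n$, a Lagrangian sphere $S\subset X$, and an exact symplectomorphism $\phi$ with*
$$\dim HF^*(S,\phi^k(S))\sim C\lambda^k .$$
*The entropy $h_0(\phi)$ on the wrapped Fukaya category of $X$ is $\log\lambda$.*
2. *For every $n\geq4$, the same asymptotic formula holds for a triple $(X,S,\phi)$ in which $\phi$ is a product of Dehn twists and their inverses. In particular, this $\phi$ has compact support.*
3. *There is a smooth projective rational fourfold $V$ and an autoequivalence $\Phi$ of $\mathrm{Coh}(V)$ with $h_0(\Phi)=\log\lambda$.*

### 1.2. Relation to [Fan] and [BDJ]

The closest computation to ours is the following.

**Theorem** ([Fan]). *Let $V$ be a strict Calabi–Yau manifold of dimension at least 3, with very ample line bundle $\mathcal O(1)$. Then $h=h_0\big(T_{\mathcal O}\circ(-\otimes\mathcal O(-1))\big)$ is the positive solution of $\sum_{a\geq1}\chi(\mathcal O(a))e^{-ah}=1$.*

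Here $\chi(\mathcal O(a))$ is a polynomial in $a$, so $e^h$ is algebraic. We use a functor of the same shape, but replace the ample bundle by one of the kind introduced by Cutkosky [Cut], whose volume is irrational. The series in the equation then becomes a Hecke–Mahler series.

The strategy of deducing transcendence from an equation $\sum d_a\lambda^{-a}=1$ with irregular coefficients is due to Bell, Diller and Jonsson [BDJ], who applied it to dynamical degrees of rational maps. Part (3) of the theorem combines these ideas and needs no symplectic geometry. Parts (1) and (2) require the mirror construction.

### 1.3. Future questions

We do not know whether a Weinstein 4-manifold can exhibit transcendental growth, or whether compact support can be arranged in dimension 6. In part (2) we compute the growth of one Lagrangian, not the entropy on the whole wrapped category. We also do not treat closed manifolds or fixed-point Floer cohomology.

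### Notation

- Line bundles on surfaces are written additively.
- $h^*(N)$ is the total dimension of the cohomology of $N$.
- $\tau_S$ is the Dehn twist in a Lagrangian sphere $S$.
- $T_S(M)=\mathrm{Cone}(\mathrm{Hom}(S,M)\otimes S\to M)$ is the twist in a spherical object $S$.

### Categorical conventions

We work with idempotent-complete pretriangulated dg categories over $\mathbb C$. All functors and (co)limits are derived, and the dimension of a complex is the total dimension of its cohomology.

For a split-generator $G$, let $\delta(G,M)$ be the least number of shifts of $G$ from which an object with summand $M$ can be built by cones. The entropy is
$$h_0(\Phi)=\lim_k \tfrac1k\log\delta(G,\Phi^kG).$$
It is independent of $G$, and it vanishes for tensor product with a line bundle on a smooth projective variety [DHKK, Section 2].

## 2. A transcendental number from non-toric blowups

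### 2.1. A surface with irrational nef rays

Start with a smooth projective toric surface and primitive generators $v_i$ of some of its rays. Blow up the point $-1$ on each corresponding boundary divisor, obtaining exceptional curves $E_i$, and let $D$ be the strict transform of the boundary. Write $D^\perp$ for the lattice of classes orthogonal to all components of $D$. We use two standard facts [GHK, HK1]:

- The map $N\mapsto (N\cdot E_i)$ identifies $D^\perp$ with the lattice of relations among the $v_i$.
- The period point is trivial: every $N\in D^\perp$ restricts trivially to $D$.

Blowing up a node of $D$ changes neither $D^\perp$ nor the period point.

**Construction 2.1.** Take the smooth fan with rays $(0,\pm1)$ and $(\pm1,j)$ for $-1\leq j\leq4$. Let $(Y,D)$ be the pair associated to
$$v_1=(-1,-1),\quad v_2=(0,-1),\quad v_3=(1,-1),\quad v_\pm=(\pm1,4).$$
Thus $D^\perp$ has rank 3.

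**Proposition 2.2.** *There is a sublattice $\Lambda\subset D^\perp$ of signature $(1,1)$ whose two isotropic lines are irrational and are spanned by nef classes $e_+,e_-\in\Lambda_{\mathbb R}$.*

*Proof.* Consider the coarser smooth fan with rays
$$(-1,-1),\ (0,-1),\ (1,-1),\ (1,0),\ \dots,\ (1,4),\ (0,1),$$
and blow up only for $v_1,v_2,v_3,v_+$. The boundary has self-intersections
$$(-1,-3,-2,-2,-2,-2,-2,-2,-3).$$
Contracting the first component gives a pair $(Y_+,D_+)$ whose boundary is a cycle of eight $(-2)$-curves. The surface $Y$ is obtained from $Y_+$ by blowing up nodes and one further point of the boundary.

Since $\mathcal O(D_+)|_{D_+}$ is trivial and $H^1(\mathcal O_{Y_+})=0$, the system $|D_+|$ is a relatively minimal elliptic fibration. It has the section $E_+$.

Let $\alpha=\overline D_{v_2}-E_1+2E_2-E_3$, where $\overline D_{v_2}$ is the pullback of the toric divisor. Then $\alpha\in D_+^\perp$ and $\alpha^2=-8$. The relations among $v_1,v_2,v_3$ are generated by $(1,-2,1)$, and $D_+\cdot E_+=1$. Hence $\alpha$ and the fiber class form a basis of $D_+^\perp$. This lattice has no class of square $-2$, so all fibers other than $D_+$ are irreducible. Consequently no nonzero multiple of $\alpha$ is supported on fibers, and $\alpha$ has infinite order in the Jacobian of the generic fiber.

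Let $g_+\in\mathrm{Aut}(Y_+)$ be translation by $\alpha$. The $(-1)$-curves $g_+^k(E_+)$ are distinct, so $g_+$ has infinite order on the Picard group. Since $\alpha|_{D_+}$ is trivial, $g_+$ fixes $D_+$ pointwise. Its derivative at a node is then the identity, so it also fixes the boundary pointwise after any sequence of blowups at nodes. Therefore $g_+$ lifts to $Y$, where it fixes the nef isotropic class $f_+\in D^\perp$ of the fiber.

Reflecting in the vertical axis gives $g_-$ and $f_-$. We have $f_+\cdot E_+=1$ and $f_-\cdot E_+=0$, so $f_+$ and $f_-$ are not proportional. By the Hodge index theorem, $f_+\cdot f_->0$, the components of $D$ span a negative definite lattice, and $D^\perp$ has signature $(1,2)$.

Thus $g_+^2$ and $g_-^2$ act on $D^\perp_{\mathbb R}$ as parabolic elements of $SO(1,2)^\circ\cong PSL_2(\mathbb R)$ with different fixed points. Write them as $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. The products $g_+^2g_-^{\pm2}$ have traces $2\pm st$, so one of them, say $g$, is hyperbolic.

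The eigenvalues of $g$ on $D^\perp$ are $\mu,1,\mu^{-1}$, where $\mu>1$ is a quadratic unit. The eigenlines for $\mu^{\pm1}$ are therefore irrational and isotropic, and they span a rational plane $\Lambda_{\mathbb R}$. They contain the nonzero nef classes $e_\pm=\lim_k\mu^{-k}g^{\pm k}(f_++f_-)$. ∎

### 2.2. A threefold of Cutkosky type

Choose $N_0,N_1\in\Lambda$ with
$$N_0\in\mathbb R_{>0}e_++\mathbb R_{>0}e_-,\qquad N_0+N_1\in\mathbb R_{>0}e_+-\mathbb R_{>0}e_-.$$
The segment $N_0+tN_1$ meets the ray of $e_+$ at a quadratic irrational $t=\omega\in(0,1)$. For $a\geq1$ and $0\leq j\leq a$, put
$$N_{a,j}=aN_0+jN_1,\qquad \chi_{a,j}=\chi(\pm N_{a,j})=1+\tfrac12N_{a,j}^2.$$

**Lemma 2.3.** *Let $N=N_{a,j}$. Then $H^0(-N)=H^2(N)=0$. Moreover:*

- *if $j>a\omega$, then $h^*(N)=h^*(-N)=-\chi_{a,j}$;*
- *if $j<a\omega$, then $h^*(-N)=\chi_{a,j}$ and $h^*(N)=\chi_{a,j}+2$.*

*Proof.* We have $N\cdot e_->0$ and $K_Y\cdot e_\pm=0$. Since $e_-$ is nef, neither $-N$ nor $K_Y-N$ is effective. This gives the first claim, by Serre duality.

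If $j>a\omega$, then $N\cdot e_+<0$, so neither $N$ nor $K_Y+N$ is effective. The cohomology of $\pm N$ is then concentrated in degree 1.

If $j<a\omega$, then $N$ is nef and big. By Kawamata–Viehweg vanishing, $-N$ has only $H^2$ and $K_Y+N$ has only $H^0$, each of dimension $\chi_{a,j}$. The sequence $0\to K_Y+N\to N\to\mathcal O_D\to0$ gives $h^0(N)=\chi_{a,j}+1$ and $h^1(N)=1$. ∎

**Construction 2.4.** Let $\pi\colon Z\to Y$ be the $\mathbb P^1$-bundle whose relative hyperplane bundle $\mathcal L$ satisfies $\pi_*\mathcal L=N_0\oplus(N_0+N_1)$. For $a\geq1$, put
$$d_a=h^*(\mathcal L^{-a})+h^*(\mathcal L^{a}),\qquad d(z)=\sum_{a\geq1}d_az^a.$$

Pushing forward to $Y$ gives
$$H^i(\mathcal L^a)=\bigoplus_{j=0}^aH^i(N_{a,j}),\qquad H^i(\mathcal L^{-a})=\bigoplus_{j=1}^{a-1}H^{i-1}(-N_{a,j}).$$
Lemma 2.3 therefore has two consequences. First,
$$H^*(\mathcal L^{a})\text{ lies in degrees }0,1,\qquad H^*(\mathcal L^{-a})\text{ lies in degrees }2,3.\tag{2.1}$$
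Second,
$$d_a=\Big(\chi_{a,0}+2-\chi_{a,a}-2\sum_{j=1}^{a-1}\chi_{a,j}\Big)+\sum_{j=1}^{\lfloor a\omega\rfloor}\big(2N_{a,j}^2+6\big).\tag{2.2}$$
The expression in large parentheses is a polynomial in $a$ with rational coefficients. The last sum is controlled by the following theorem.

**Theorem 2.5** (Mahler, Nishioka; see [Nis1, Nis2]). *Let $\omega\in(0,1)$ be a quadratic irrational, and put*
$$F_\omega(z,w)=\sum_{a\geq1}\sum_{j=1}^{\lfloor a\omega\rfloor}z^aw^j.$$
*If $z_0,w_0$ are algebraic with $0<|z_0|<1$ and $0<|z_0||w_0|^\omega<1$, then the numbers $\partial_z^k\partial_w^lF_\omega(z_0,w_0)$, for $k,l\geq0$, are algebraically independent.*

**Proposition 2.6.** *There is a unique $\lambda>1$ with $d(1/\lambda)=1$, and it is transcendental. The coefficients of $1/(1-d(z))=\sum b_kz^k$ satisfy $b_k\sim C\lambda^k$ for some $C>0$.*

*Proof.* The $d_a$ are positive integers of polynomial growth. So $d$ increases from $0$ to $\infty$ on $[0,1)$, and it takes the value 1 at a unique point $z_0=1/\lambda$. By positivity of the coefficients, $z_0$ is a simple zero of $1-d$, and there is no other zero with $|z|\leq z_0$. This gives the asymptotics.

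By (2.2),
$$d(z)=R(z)+\sum_{k+l\leq2}c_{kl}\,z^k\,\partial_z^k\partial_w^lF_\omega(z,1),$$
where $R\in\mathbb Q[z,(1-z)^{-1}]$, the $c_{kl}$ are integers, and $c_{00}=6$. If $z_0$ were algebraic, the equation $d(z_0)=1$ would contradict Theorem 2.5. ∎

## 3. Symplectic geometry background

### 3.1. Liouville sectors

A Liouville sector $P$ has a collar $F\times T^*[0,1)$, where the Liouville manifold $F$ is its *symplectic boundary*. After a deformation, its Liouville form $\eta$ is a product there. The sector is *Weinstein* if, up to deformation, it comes from a Weinstein pair. Gluings and products of Weinstein sectors are Weinstein [Eli, Section 3], [GPS2]. A product has a corner $F_1\times F_2\times T^*[0,1)^2$, which we smooth by rounding the quadrant. All our sectors carry gradings.

**Definition 3.1.** An *automorphism* of $P$ is a graded symplectomorphism $\psi$ such that:

- $\psi=\psi_F\times\mathrm{id}$ on the collar;
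- $\psi^*\eta-\eta$ is exact;
- the forms $(1-t)\eta+t\psi^*\eta$ give a deformation of Liouville sectors.

The last condition holds whenever $\psi^*\eta-\eta$ is bounded in a conical metric, because the Liouville field grows linearly and changes by a bounded amount. This will be the case for all our maps. By Moser's argument, an automorphism can be isotoped to be cylindrical at infinity.

### 3.2. Fukaya categories and descent

Write $\mathcal W(P)$ for the wrapped Fukaya category and $\mathcal W^\infty(P)$ for its category of modules.

**Theorem 3.2** ([GPS1, GPS2, GPS3]). *For Weinstein sectors, the following hold.*

1. *$\mathcal W$ is invariant under deformations and covariant for inclusions.*
2. *$\mathcal W(P_1\times P_2)\cong\mathcal W(P_1)\otimes\mathcal W(P_2)$.*
3. *For a Weinstein sectorial cover, $\mathcal W$ is the colimit of the categories of the pieces and their intersections. Equivalently, $\mathcal W^\infty$ is the limit along the restriction functors.*
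4. *For a compact manifold $B$ with boundary, $\mathcal W^\infty(T^*B)$ is the category of local systems on $B$, compatibly with restriction. For a disk with three stops, $\mathcal W^\infty$ is the category of maps of complexes, and the three restrictions are the source, target and cone, up to shift.*

**Theorem 3.3** ([Gan], with [CDGG, GPS2]). *If $X$ is a graded Weinstein manifold of dimension $2n$, then $\mathcal W(X)$ is smooth and $n$-Calabi–Yau.*

It follows that modules with finite-dimensional values belong to $\mathcal W(X)$. By [Kel, Lemma 4.1], any two of them satisfy
$$\mathrm{Hom}(M,M')\cong\mathrm{Hom}(M',M)^\vee[-n].\tag{3.1}$$

**Theorem 3.4** ([Sei1, Corollary 17.17]). *For a Lagrangian sphere $S$ and a closed exact Lagrangian brane $L$, we have $\tau_S(L)\cong T_S(L)$.*

The same holds when $L$ is a cylindrical Lagrangian disk. To see this, attach a Weinstein handle along $\partial L$ to close it up, and then apply the restriction functor of [AS].

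We will identify compact Lagrangians with objects by counting intersections.

**Definition 3.5.** A *basis* of $P$ consists of:

- cylindrical Lagrangians $G_1,\dots,G_m$ forming a full exceptional collection in $\mathcal W(P)$, with finite-dimensional morphism spaces;
- compact Lagrangian disks $L_1,\dots,L_m$, each meeting the collar in $\partial L_i\times[0,1)$, such that $L_i$ meets $G_i$ transversely in one point and misses the other $G_j$.

We write $[L_i]$ for the object with $\dim\mathrm{Hom}(G_j,[L_i])=\delta_{ij}$. It is unique up to shift, and these objects form the dual exceptional collection.

An automorphism $\psi$ carries bases to bases, and $[\psi L_i]=\psi[L_i]$.

**Example 3.6.** The sector of a Lefschetz fibration has a basis. The $G_i$ are the thimbles of a distinguished set of vanishing paths [GPS2]. The $L_i$ are the thimbles of the dual paths, which run into the boundary of the sector. Note that $[L_1]=G_1$.

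### 3.3. Mirror symmetry for the surface

The mirror of $Y\setminus D$ is obtained from $T^*T^2$ by attaching one handle for each vector in Construction 2.1. Hacking and Keating equip it with a Lefschetz fibration. Let $M$ be the associated sector. It is simply connected, because the five vectors generate $\mathbb Z^2$.

**Theorem 3.7** ([HK1, HK2]). *There is an equivalence $\mathcal W(M)\cong\mathrm{Coh}(Y)$, under which $\mathcal O_Y$ is a Lefschetz thimble. There is also a homomorphism*
$$D^\perp\to\pi_0\mathrm{Symp}_c(M),\qquad N\mapsto\sigma_N,$$
*such that the "Lagrangian translation" $\sigma_N$ acts as $-\otimes N$.*

Hurwitz moves bring any thimble to the first position. By Example 3.6, $M$ therefore has a basis with $[L_1]=\mathcal O_Y$. Since $H^1_c(M)=0$, the maps $\sigma_N$ are exact with compactly supported primitives, and they commute up to compactly supported Hamiltonian isotopy.

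## 4. The mirror construction

### 4.1. Mapping sectors

We first construct a sector mirror to $Z$. Let $Q$ be a quiver without oriented cycles whose underlying graph is a cycle. Divide $S^1=\mathbb R/\mathbb Z$ into arcs indexed by the vertices, so that the division points correspond to the arrows. Use coordinates $(q,p)$ on $T^*S^1$. Over each division point, place a stop at $p=+\infty$ or $p=-\infty$ according to the direction of the arrow. Call the resulting sector $A_Q$.

**Construction 4.1.** Let $\psi$ be an automorphism of a Weinstein sector $P$, and let $e_0$ be an arrow of $Q$. Cut $P\times A_Q$ over a cotangent fiber next to $e_0$, and reglue by $\psi$. If $\psi^*\eta-\eta=df$, interpolate the Liouville forms near the cut by adding $d(\kappa(q)f)$ for a cutoff function $\kappa$. We call the result $P_{Q,\psi}$.

Put $\psi_e=\mathrm{id}$ for $e\neq e_0$, and $\psi_{e_0}=\psi$.

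**Proposition 4.2.** *The sector $P_{Q,\psi}$ is Weinstein. For the appropriate direction of regluing, $\mathcal W(P_{Q,\psi})$ is the category of collections $\mathcal E_v\in\mathcal W(P)$ with a map $\mathcal E_u\to\psi_e\mathcal E_v$ for each arrow $e\colon u\to v$.*

*A basis of $P$ determines a basis of $P_{Q,\psi}$. Its disks represent the objects $[L_i]_{(v)}$, where $\mathcal E_{(v)}$ denotes $\mathcal E$ at the vertex $v$ and zero elsewhere.*

*Proof.* Cover $A_Q$ by one disk with three stops for each arrow, overlapping in one strip for each vertex. Up to deformation, the preimage of each piece is its product with $P$. The first two claims now follow from Section 3.1 and Theorem 3.2. In particular, the morphism complex from $\mathcal E$ to $\mathcal E'$ is the fiber of
$$\bigoplus_v\mathrm{Hom}(\mathcal E_v,\mathcal E'_v)\longrightarrow\bigoplus_{e\colon u\to v}\mathrm{Hom}(\mathcal E_u,\psi_e\mathcal E'_v).\tag{4.1}$$

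Let $c_v$ be a cotangent fiber over the arc $v$. The functor $G\mapsto G\times c_v$ is left adjoint to evaluation at $v$. Since $Q$ is acyclic, the $G_i\times c_v$ form a full exceptional collection.

Let $\ell_v\subset A_Q$ be a path following the arc $v$ and joining the two adjacent stops. It meets $c_v$ once and misses the other $c_w$. The flat bundle is trivial over $\ell_v$, and the disks $L_i\times\ell_v$ complete the basis. ∎

**Proposition 4.3.** *There is a Weinstein sector $Z^\vee$ of dimension 6 with $\mathcal W(Z^\vee)\cong\mathrm{Coh}(Z)$. It has a basis containing a disk $L$ with $[L]=\mathcal O_Z$. It also has an automorphism $\psi$ such that*
$$\psi(\mathcal G)\cong\mathcal G\otimes\mathcal L^{-1}$$
*whenever $\mathcal G$ is the tensor product of a line bundle with an object pulled back from $Y$.*

*Proof.* Let $Q$ be the Kronecker quiver, with the lower stop at $q=0$ and the upper stop at $q=\frac12$. Put $Z^\vee=M_{Q,\sigma_{N_1}}$, cutting next to the lower stop.

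By Proposition 4.2, $\mathcal W(Z^\vee)$ is glued from two copies of $\mathrm{Coh}(Y)$ along the bundle $\mathcal O\oplus N_1$. By the projective bundle formula [Orl], this is $\mathrm{Coh}(Z)$. Name the two disjoint sections $Z_0$ and $Z_\infty$ so that they correspond to the lower and upper stops, and let $s\colon Y\to Z$ be the inclusion of $Z_0$. Then:

- the two cotangent fibers give the objects $\pi^*\mathcal E$ and $\pi^*\mathcal E(Z_\infty)$;
- the collar of the lower stop gives the objects $s_*\mathcal E$.

At the sink $v$ we have $\mathcal E_{(v)}=\pi^*\mathcal E$, so $L=L_1\times\ell_v$ represents $\mathcal O_Z$.

We claim that an autoequivalence fixing all $\pi^*\mathcal E$ and all $s_*\mathcal E$ up to isomorphism also fixes all $\pi^*\mathcal E(aZ_0)$. Consider the triangle
$$\pi^*\mathcal E((a-1)Z_0)\to\pi^*\mathcal E(aZ_0)\to s_*\mathcal E'.$$
It is the decomposition of $s_*\mathcal E'$ with respect to a two-term semi-orthogonal decomposition of $\mathrm{Coh}(Z)$. An autoequivalence preserving one term preserves the other, and it then fixes both components of any fixed object. The claim follows by induction on $a$ in both directions.

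We now construct two kinds of automorphism.

First, let $\rho(p)$ increase from $0$ for $p\leq-1$ to $1$ for $p\geq1$. On the cover $M\times T^*\mathbb R$, the map
$$(x,q,p)\mapsto(x,q+\rho(p),p)$$
commutes with deck transformations, so it descends to $Z^\vee$. It is the identity near the lower stop. It carries the fiber $q=\frac14$ to a curve isotopic, away from the stops, to the fiber $q=\frac34$. So this map or its inverse fixes each $s_*\mathcal E$ and sends $\pi^*\mathcal E$ to $\pi^*\mathcal E(Z_\infty)$. By the claim, it acts on the objects $\mathcal G$ as $-\otimes\mathcal O(Z_\infty)$.

Second, let $N\in\Lambda$. Away from the cut, take $\sigma_N\times\mathrm{id}$. Across the cut, use the suspension of a Hamiltonian isotopy between $\sigma_N$ and its conjugate by $\sigma_{N_1}$. By the claim, this map acts on the objects $\mathcal G$ as $-\otimes\pi^*N$.

Each of these maps is the identity near some loop generating $\pi_1(Z^\vee)=\mathbb Z$. Each is therefore exact and preserves the grading. Each is also a product on the collar and changes $\eta$ by a bounded form, so it is an automorphism. Finally, $\mathcal L^{-1}$ lies in the group generated by $\mathcal O(Z_\infty)$ and $\pi^*\Lambda$, and we take $\psi$ to be the corresponding composition. ∎

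### 4.2. Weinstein handle attachment

To use Dehn twists, we must close up the disks of a basis to spheres.

**Construction 4.4.** Let $P$ be a Weinstein sector of dimension $2m$ with symplectic boundary $F$. For $k\geq0$, define a Weinstein manifold of dimension $2(m+k)$ by
$$X_k(P)=(P\times T^*S^k)\ \cup_{F\times T^*(S^k\times I)}\ (F\times T^*D^{k+1}).$$
A disk $L$ in a basis gives a Lagrangian sphere
$$\widehat L=(L\times S^k)\cup(\partial L\times D^{k+1}).$$
An automorphism $\psi$ gives an automorphism $\widehat\psi=(\psi\times\mathrm{id})\cup(\psi_F\times\mathrm{id})$, and $\widehat\psi(\widehat L)=\widehat{\psi L}$.

**Example 4.5.** Let $P$ be $T^*S^1$ with one stop, the mirror of $\mathbb C$. Then $X_1(P)$ is $T^*T^2$ with one disk attached. This is the basic example of [GL], mirror to blowing up $\mathbb C\times\mathbb C^\times$ at a boundary point and deleting the old boundary.

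For a log Calabi–Yau pair $(Z,D_Z)$, the same operation on $Z\times\mathbb C^\times$, with center $D_Z\times\{-1\}$, gives a neighborhood of the zero section in the canonical bundle of $Z$. This motivates the next formula. For Lefschetz fibrations, compare [Sei2].

**Proposition 4.6.** *Suppose that $P$ has a basis and $m\geq3$. Put $n=m+k$. There is a functor $\iota\colon\mathcal W(P)\to\mathcal W(X_k(P))$ with*
$$\mathrm{Hom}(\iota\mathcal E,\iota\mathcal E')\cong\mathrm{Hom}(\mathcal E,\mathcal E')\oplus\mathrm{Hom}(\mathcal E',\mathcal E)^\vee[-n],\tag{4.2}$$
*where $\iota$ is the inclusion of the first summand. For every disk $L$ in any basis, $\widehat L\cong\iota[L]$ up to shift.*

*Proof.* Let $r\colon\mathcal W^\infty(P)\to\mathcal W^\infty(F)$ be restriction. By Theorem 3.2, $\mathcal W(X_k(P))$ is a pushout, whose module category is
$$\mathrm{Fun}(S^k,\mathcal W^\infty(P))\times_{\mathrm{Fun}(S^k,\mathcal W^\infty(F))}\mathcal W^\infty(F).\tag{4.3}$$
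In particular, it is generated by the objects $G_i\times T^*_qS^k$, for $q\in S^k$.

Define $\iota\mathcal E$ to be the constant family $\mathcal E$ together with $r\mathcal E$. This module has finite-dimensional values on the generators, so it lies in $\mathcal W(X_k(P))$ by Theorem 3.3.

Let $K(\mathcal E,\mathcal E')$ be the fiber of $\mathrm{Hom}(\mathcal E,\mathcal E')\to\mathrm{Hom}(r\mathcal E,r\mathcal E')$. Since $C^*(S^k)\simeq\mathbb C\oplus\mathbb C[-k]$, the description (4.3) gives
$$\mathrm{Hom}(\iota\mathcal E,\iota\mathcal E')\cong\mathrm{Hom}(\mathcal E,\mathcal E')\oplus K(\mathcal E,\mathcal E')[-k].$$
The left side is finite-dimensional, so $K$ is too. The duality (3.1) now reads
$$\mathrm{Hom}(\mathcal E,\mathcal E')\oplus K(\mathcal E,\mathcal E')[-k]\ \cong\ \mathrm{Hom}(\mathcal E',\mathcal E)^\vee[-m-k]\oplus K(\mathcal E',\mathcal E)^\vee[-m].$$
This holds for all $k$, and $K$ does not depend on $k$. Taking $k$ large and comparing degrees gives
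$$K(\mathcal E,\mathcal E')\cong\mathrm{Hom}(\mathcal E',\mathcal E)^\vee[-m].$$
This proves (4.2) for every $k$.

It remains to identify $\widehat L$. It is compact, so its morphisms from the generators are computed without wrapping. By Definition 3.5, every stalk of the corresponding family over $S^k$ is a shift of $[L]$.

The fiber of $\mathrm{End}([L])\to\mathrm{End}(r[L])$ is $\mathbb C[-m]$. Hence $\mathrm{End}(r[L])\cong\mathbb C\oplus\mathbb C[1-m]$. In particular, $r[L]$ is not isomorphic to a nontrivial shift of itself, so the shifts of the stalks agree even when $k=0$. Moreover, $r$ induces an equivalence between the automorphism spaces of $[L]$ and $r[L]$.

An object of (4.3) with stalks $[L]$ is a map of pairs
$$(D^{k+1},S^k)\to\big(B\mathrm{Aut}(r[L]),B\mathrm{Aut}([L])\big).$$
Such a map is therefore homotopic to a constant, and $\widehat L\cong\iota[L]$ up to shift. ∎

### 4.3. Transcendental entropy

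We can now state part (1) of the main theorem precisely. Let $Z^\vee$, $L$ and $\psi$ be as in Proposition 4.3, and let $\lambda$ and $b_k$ be as in Proposition 2.6.

**Theorem 4.7.** *For $n\geq3$, put $X=X_{n-3}(Z^\vee)$, $S=\widehat L$ and $\phi=\tau_S\circ\widehat\psi$. Then $\dim HF^*(S,\phi^kS)=b_k$ for all $k\geq1$, and $h_0(\phi)=\log\lambda$ on $\mathcal W(X)$.*

This will follow from a categorical statement, which extends the computation of [Fan].

**Theorem 4.8.** *Let $\iota\colon\mathrm{Coh}(Z)\to\mathcal T$ be a dg functor satisfying (4.2) for some $n\geq3$, and suppose that $S=\iota\mathcal O_Z$ is spherical. Let $\Psi$ be an autoequivalence of $\mathcal T$ with $\Psi^aS\cong\iota\mathcal L^{-a}$ up to shift, for all $a\geq0$. Put $\Phi=T_S\circ\Psi$. Then*
$$\dim\mathrm{Hom}(S,\Phi^kS)=b_k\qquad(k\geq1).$$
*If moreover $\mathcal T$ has a split-generator and $h_0(\Psi)=0$, then $h_0(\Phi)=\log\lambda$.*

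*Proof.* Put $S_a=\iota\mathcal L^{-a}$. Up to shift, $\Phi^kS\cong T_{S_0}T_{S_1}\cdots T_{S_{k-1}}S_k$. The autoequivalence $T_{S_0}$ acts on $S_0$ by a shift. So we must find the dimension of $\mathrm{Hom}(S_0,T_{S_1}\cdots T_{S_{k-1}}S_k)$.

Expanding the cones identifies this with the bar complex
$$\bigoplus_{0<i_1<\dots<i_l<k}\mathrm{Hom}(S_{i_l},S_k)\otimes\cdots\otimes\mathrm{Hom}(S_0,S_{i_1})[l].\tag{4.4}$$
It depends only on the directed $A_\infty$-category $\mathcal R$ with objects $S_0,\dots,S_k$, which we replace by a minimal model. We will show that all operations $\mu^r$ of $\mathcal R$ vanish on morphisms between distinct objects.

By (4.2) and (2.1), for $a\geq1$ the space $\mathrm{Hom}(S_i,S_{i+a})$ has dimension $d_a$ and splits as follows:

- the first summand, $H^*(\mathcal L^{-a})$, lies in degrees $2,3$;
- the second summand, $H^*(\mathcal L^a)^\vee[-n]$, lies in degrees $n-1,n$.

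The operation $\mu^r$, for $r\geq2$, has degree $2-r$. If some input lies in a second summand, the output has degree at least
$$(n-1)+2(r-1)+2-r=n+r-1>n,$$
so it vanishes.

For the remaining inputs, let $\mathcal P$ be a minimal model of the directed category on $\mathcal O,\dots,\mathcal L^{-k}$ in $\mathrm{Coh}(Z)$. There, $\mu^r$ has output in degree at least $r+2>3$, so it vanishes. The $A_\infty$-functor $\iota\colon\mathcal P\to\mathcal R$ has injective linear term. Composing its higher terms with the projection onto the first summands defines a formal diffeomorphism of $\mathcal R$. After transporting the structure of $\mathcal R$ along it, $\iota$ is a strict inclusion. So $\mu^r$ also vanishes when all inputs lie in first summands.

Thus (4.4) has zero differential. Its dimension is the sum of the products $\prod_i d_{a_i}$ over all compositions $(a_i)$ of $k$, which is $b_k$.

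For the entropy, choose a split-generator $G$ containing $S$ as a summand. Then
$$b_k\leq\dim\mathrm{Hom}(S,\Phi^kG)\leq\delta(G,\Phi^kG)\cdot\dim\mathrm{Hom}(S,G),$$
so $h_0(\Phi)\geq\log\lambda$.

For the reverse inequality, put $u_k=\dim\mathrm{Hom}(S,\Psi\Phi^{k-1}G)$. By induction, $\Phi^kG$ is built from $\Psi^kG$ and, for each $1\leq i\leq k$, from $u_i$ shifts of $\Psi^{k-i}S$. Hence
$$u_k\leq\dim\mathrm{Hom}(S,\Psi^kG)+\sum_{i<k}u_id_{k-i},$$
$$\delta(G,\Phi^kG)\leq\delta(G,\Psi^kG)+\sum_{i\leq k}u_i\,\delta(G,\Psi^{k-i}G).$$
Since $h_0(\Psi)=0$, both $\delta(G,\Psi^kG)$ and $\dim\mathrm{Hom}(S,\Psi^kG)$ grow subexponentially. The first inequality bounds $\sum u_kz^k$ coefficientwise by a series convergent on the unit disk, divided by $1-d(z)$. So $\sum u_kz^k$ converges for $|z|<1/\lambda$. By the second inequality, so does $\sum\delta(G,\Phi^kG)z^k$. Therefore $h_0(\Phi)\leq\log\lambda$. ∎

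*Proof of Theorem 4.7.* Take $\mathcal T=\mathcal W(X)$ and $\Psi=\widehat\psi$. By Propositions 4.3 and 4.6, $\Psi^aS=\widehat{\psi^aL}\cong\iota\mathcal L^{-a}$ up to shift.

Choose a generator $G$ of $\mathrm{Coh}(Z)$ which is a sum of objects $\mathcal G$ as in Proposition 4.3, so that $\psi^aG\cong G\otimes\mathcal L^{-a}$. The objects $G\times T_q^*S^{n-3}$ split-generate $\mathcal W(X)$, and $\widehat\psi$ acts on them through $\psi$. Hence $h_0(\Psi)=0$.

By Theorem 3.4 and the remark following it, $\phi^k$ agrees with $\Phi^k$ on $S$ and on the cocores, which generate $\mathcal W(X)$. Theorem 4.8 now applies. ∎

The same argument on the other side of the mirror gives part (3).

**Corollary 4.9.** *The rational fourfold $V=\mathbb P_Z(\mathcal O\oplus K_Z)$ has an autoequivalence of entropy $\log\lambda$.*

*Proof.* Let $\iota$ be pushforward along the section with normal bundle $K_Z$. The Koszul resolution and Serre duality give (4.2) with $n=4$. The bundle $K_V$ is trivial along this section, so $\iota\mathcal O_Z$ is spherical. Apply Theorem 4.8 with $\Psi$ the tensor product with the pullback of $\mathcal L^{-1}$. ∎

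### 4.4. Dehn twists

The map $\widehat\psi$ does not have compact support. To prove part (2), we make $\psi$ the monodromy of a second mapping sector, and use Dehn twists to carry objects once around its base. The move we use is a version of the braid relation of [ST].

**Construction 4.10.** Let $Q$ have arrows $1\to2$, $2\to3$ and $e_0\colon1\to3$. Put $P=(Z^\vee)_{Q,\psi}$, which has dimension 8. For $n\geq4$, put $X=X_{n-4}(P)$.

Let $\mathcal C_v\subset\mathcal W(P)$ be the copy of $\mathrm{Coh}(Z)$ at the vertex $v$. By Proposition 4.2, it has a full exceptional collection $(\mathcal E_1,\dots,\mathcal E_l)$ represented by disks of a basis. Let $\tau_v$ be the product, in this order, of the Dehn twists in the corresponding spheres. Put
$$\beta=(\tau_3\tau_1)(\tau_3\tau_2)^{-1}(\tau_2\tau_1)^{-1}.$$

By Proposition 4.6 and Theorem 3.4, $\tau_v$ acts on closed exact Lagrangian branes as $T_v=T_{\iota\mathcal E_1}\cdots T_{\iota\mathcal E_l}$.

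**Lemma 4.11.** *For each arrow $e\colon u\to v$ and each $\mathcal E\in\mathrm{Coh}(Z)$,*
$$T_vT_u\big(\iota\mathcal E_{(v)}\big)\cong\iota(\psi_e\mathcal E)_{(u)}.$$

*Proof.* Suppose that $\mathrm{Hom}(\mathcal M,\mathcal E_i)=0$. By (4.2), $\mathrm{Hom}(\iota\mathcal E_i,\iota\mathcal M)=\mathrm{Hom}(\mathcal E_i,\mathcal M)$. So $T_{\iota\mathcal E_i}(\iota\mathcal M)$ is the image under $\iota$ of the left mutation of $\mathcal M$ through $\mathcal E_i$. This mutation creates no morphisms to the earlier members of the collection. By induction, if $\mathrm{Hom}(\mathcal M,\mathcal C_v)=0$, then $T_v(\iota\mathcal M)$ is the image of the left mutation of $\mathcal M$ through $\mathcal C_v$.

Let $\mathcal M$ be the representation with $\psi_e\mathcal E$ at $u$, with $\mathcal E$ at $v$, with zero at the third vertex, and with the identity map along $e$. There is a triangle
$$\mathcal E_{(v)}\to\mathcal M\to(\psi_e\mathcal E)_{(u)}.$$
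Since $e$ is the only arrow between $u$ and $v$, formula (4.1) gives
$$\mathrm{Hom}(\mathcal C_v,\mathcal C_u)=\mathrm{Hom}(\mathcal C_u,\mathcal M)=\mathrm{Hom}(\mathcal M,\mathcal C_v)=0.$$
Thus $\mathcal M$ is the left mutation of $\mathcal E_{(v)}$ through $\mathcal C_u$, and $(\psi_e\mathcal E)_{(u)}$ is the left mutation of $\mathcal M$ through $\mathcal C_v$. The first paragraph applies to both steps. ∎

**Theorem 4.12.** *Let $X$ and $\beta$ be as in Construction 4.10, and let $S\subset X$ be the sphere representing $\iota(\mathcal O_Z)_{(1)}$. Then $\phi=\tau_S\circ\beta$ is a product of Dehn twists and their inverses, and*
$$\dim HF^*(S,\phi^kS)=b_k\sim C\lambda^k.$$

*Proof.* Let $\Psi=(T_3T_1)(T_3T_2)^{-1}(T_2T_1)^{-1}$. By Lemma 4.11, its three factors act in turn by
$$\iota\mathcal E_{(1)}\mapsto\iota\mathcal E_{(2)}\mapsto\iota\mathcal E_{(3)}\mapsto\iota(\psi\mathcal E)_{(1)}.$$
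Hence $\Psi^aS\cong\iota(\mathcal L^{-a})_{(1)}$.

The functor $\mathcal E\mapsto\mathcal E_{(1)}$ is fully faithful, so its composition with $\iota$ satisfies (4.2). Theorem 3.4 gives $\phi^kS\cong(T_S\Psi)^kS$. The result follows from Theorem 4.8 and Proposition 2.6. ∎
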